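\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CalP}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\Comp}{\mathit{Comp}}

\title{Operads from monoids through linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
We give a short proof of Giraudo's theorem that words over a monoid form a
set-operad, by a functor which respects injections and surjections. A word
is read as the list of coefficients of a linear form over the monoid ring.
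Substitution of words then becomes composition of functions, so that no
operad relation has to be checked on words.

\smallskip
\noindent\textbf{R\'esum\'e.}
Nous donnons une preuve courte du th\'eor\`eme de Giraudo selon lequel les
mots sur un mono\"ide forment une op\'erade ensembliste, par un foncteur qui
respecte injections et surjections. Un mot est lu comme la liste des
coefficients d'une forme lin\'eaire sur l'anneau du mono\"ide. La substitution
des mots devient alors la composition des fonctions, si bien qu'aucune
relation d'op\'erade n'est \`a v\'erifier sur les mots.
\end{abstract}

\section{Introduction}

Operads go back to the work of May~\cite{May72} and of Boardman and
Vogt~\cite{BV73} on iterated loop spaces. They are modeled on functions of
several variables: one may plug a function into an argument of another, or
reorder the arguments, and the axioms of an operad record the rules that
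these two manipulations obey.
\smallskip

Many families of combinatorial objects obey the same rules. A large supply of
examples comes from the construction~$\T$ of Giraudo~\cite{Gir12}, which puts
an operad structure on the words over a monoid~$M$, and whose suboperads
involve trees, lattice paths, and integer compositions. The main theorem
of~\cite{Gir12} says that~$\T$ is a functor from monoids to operads and that it
respects injections and surjections. It is proved there by expanding iterated
substitutions letter by letter. The extended version~\cite{Gir15} only names
the reason for each axiom, and Dotsenko~\cite{Dot20}, who uses the language of
species, also leaves the axioms to inspection. Related constructions appear
in~\cite{MN93,BM03}. The operad~$\T M$ is moreover the one-object case of the
multicategories of discrete cocones~\cite{Her00,Lei04,Pis14} and, for a group,
a semidirect product in the sense of~\cite{SW03}.
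\smallskip

In this paper, we obtain the axioms from a single identity. We send the word
$(x_1, \dots, x_n)$ to the function
\[
    (t_1, \dots, t_n) \longmapsto x_1 t_1 + \dots + x_n t_n
\]
on the monoid ring of~$M$. The function determines the word, and by
distributivity, plugging one such function into another gives Giraudo's
substitution. The words therefore inherit all the operad relations at once. No
iterated substitution of words is computed, and we need neither monoidal
categories nor a comparison between different definitions of an operad.
\smallskip

The ingredients are classical. Modules over a semiring are known to be algebras
over the operad of tuples of its elements, see Pisani~\cite{Pis14}. Hein and
Huang~\cite{HH17} use the coefficients of linear forms to tell apart the
bracketings of the operation $\omega a + b$. These are the closest earlier
ideas known to us. Our contribution is only to reverse the usual order: the
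action on a ring comes first, and it is used to prove that~$\T M$ is an operad.
\smallskip

Section~\ref{sec:Preliminaries} fixes the conventions on operads and recalls
the operad of functions on a set. Section~\ref{sec:Functor} proves the theorem.
Section~\ref{sec:Examples}, which is not needed for the proof, shows what some
operads of~\cite{Gir12} become as operads of linear forms.

\section{Preliminaries and notations} \label{sec:Preliminaries}

\subsection{Permutations} \label{subsec:Permutations}

We write $\Sym_n$ for the symmetric group on $[n] := \{1, \dots, n\}$. It acts
on $n$-tuples on the right by
$t \cdot \sigma := (t_{\sigma_1}, \dots, t_{\sigma_n})$.
For $\sigma \in \Sym_n$, $\nu \in \Sym_m$, and $i \in [n]$, put
\[
    B_i(\sigma, \nu) := \sigma'_1 \dots \sigma'_{i-1} \,
    \nu''_1 \dots \nu''_m \, \sigma'_{i+1} \dots \sigma'_n \in \Sym_{n+m-1},
\]
where $\nu''_j := \sigma_i - 1 + \nu_j$, and~$\sigma'_j$ is~$\sigma_j$ if
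$\sigma_j < \sigma_i$ and $\sigma_j + m - 1$ if $\sigma_j > \sigma_i$.
These numbers are positions: when the entry~$s_{\sigma_i}$ of an
$n$-tuple~$s$ is replaced by an $m$-tuple~$v$, the entry~$s_{\sigma_j}$,
$j \ne i$, lands at position~$\sigma'_j$, and~$v_{\nu_j}$ lands at
position~$\nu''_j$.

\subsection{Operads}

We use the definition of~\cite{Gir12}. An \emph{operad}~$\CalP$ consists of
sets~$\CalP(n)$, $n \geq 1$, with a right action of~$\Sym_n$ on~$\CalP(n)$, a
\emph{unit} $\Unit \in \CalP(1)$, and \emph{substitutions}
$\circ_i : \CalP(n) \times \CalP(m) \to \CalP(n+m-1)$, $i \in [n]$. For all
$f \in \CalP(n)$, $g \in \CalP(m)$, $h \in \CalP(k)$, and $i \in [n]$, one
requires
\begin{align}
    (f \circ_i g) \circ_{i+j-1} h & = f \circ_i (g \circ_j h),
        && j \in [m], \label{eq:Series} \\
    (f \circ_i g) \circ_{j+m-1} h & = (f \circ_j h) \circ_i g,
        && i < j \leq n, \label{eq:Parallel} \\
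    \Unit \circ_1 f & = f = f \circ_i \Unit, \label{eq:Unit} \\
    (f \cdot \sigma) \circ_i (g \cdot \nu)
        & = (f \circ_{\sigma_i} g) \cdot B_i(\sigma, \nu),
        && \sigma \in \Sym_n, \ \nu \in \Sym_m. \label{eq:Equivariance}
\end{align}
A \emph{morphism} is a map preserving the \emph{arity}~$n$, the unit, the
substitutions, and the actions. Dropping the actions gives
\emph{non-symmetric operads}.
\smallskip

The basic example is the \emph{endomorphism operad}~$\E_A$ of a
set~$A$~\cite{May72}. Here~$\E_A(n)$ is the set of all functions $A^n \to A$,
the unit is the identity, and the operations are determined by
\[
    (f \circ_i g)(u, v, w) = f(u, g(v), w)
    \qquad \text{and} \qquad
    (f \cdot \sigma)(t \cdot \sigma) = f(t),
\]
for $u \in A^{i-1}$, $v \in A^m$, $w \in A^{n-i}$, and $t \in A^n$.

This textbook example is the only fact about operads that we use. For
completeness, here is why it fits the conventions above.
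Relation~\eqref{eq:Unit} is immediate. Both sides of~\eqref{eq:Series} are the
function $f(\dots, g(\dots, h(\dots), \dots), \dots)$, with~$g$ in slot~$i$
of~$f$ and~$h$ in slot~$j$ of~$g$. Both sides of~\eqref{eq:Parallel} are
$f(\dots, g(\dots), \dots, h(\dots), \dots)$, with~$g$ and~$h$ in slots~$i$
and~$j$ of~$f$. For~\eqref{eq:Equivariance}, write $t \in A^{n+m-1}$ as
$(u, v, w)$ with $u \in A^{\sigma_i - 1}$ and $v \in A^m$, and put
$s := (u, g(v), w)$. By Section~\ref{subsec:Permutations},
$t \cdot B_i(\sigma, \nu)$ is $s \cdot \sigma$ with its $i$th entry~$g(v)$
replaced by $v \cdot \nu$. Both sides thus send $t \cdot B_i(\sigma, \nu)$
to~$f(s)$.

\section{The functor from monoids to operads} \label{sec:Functor}

\subsection{The construction}

\subsubsection{From monoids to operads}

Let~$M$ be any monoid, written multiplicatively. Giraudo's construction
is $\T M(n) := M^n$, with the unit~$(1)$, the action $x \cdot \sigma$ on
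tuples, and, for $x \in M^n$ and $y \in M^m$, the substitutions
\[
    x \circ_i y :=
    (x_1, \dots, x_{i-1}, \; x_i y_1, \dots, x_i y_m, \; x_{i+1}, \dots, x_n).
\]

Choose a ring~$R$ which contains~$M$ as a multiplicative submonoid. The monoid
ring~$\Z[M]$, made of the finite formal integer combinations of elements
of~$M$, is always such a ring. For $x \in M^n$, define $L_x \in \E_R(n)$ by
\[
    L_x(t_1, \dots, t_n) := x_1 t_1 + \dots + x_n t_n.
\]

\begin{Proposition} \label{prop:Operad}
    The map $x \mapsto L_x$ identifies~$\T M$ with a suboperad of~$\E_R$.
    In particular, $\T M$ is an operad.
\end{Proposition}
\begin{proof}
    The map is injective, since~$x_k$ is the value of~$L_x$ at the $k$th
    unit vector. The form~$L_{(1)}$ is the identity. Reordering a sum gives
    $L_{x \cdot \sigma}(t \cdot \sigma) = L_x(t)$, that is,
    $L_{x \cdot \sigma} = L_x \cdot \sigma$. Finally, replacing~$t_i$
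    by~$L_y(v)$ in~$L_x(t)$ turns the term~$x_i t_i$ into
    \[
        x_i (y_1 v_1 + \dots + y_m v_m)
        = (x_i y_1) v_1 + \dots + (x_i y_m) v_m
    \]
    and leaves the other terms alone, so that
    $L_x \circ_i L_y = L_{x \circ_i y}$. Hence the two sides of any of the
    relations \eqref{eq:Series}--\eqref{eq:Equivariance} in~$\T M$ have the
    same image in~$\E_R$, and by injectivity they are equal.
\end{proof}

\subsubsection{From monoid morphisms to operad morphisms}

For a monoid morphism $\theta : M \to N$, set
$\T\theta(x_1, \dots, x_n) := (\theta(x_1), \dots, \theta(x_n))$.

\begin{Proposition} \label{prop:Morphism}
    The map $\T\theta : \T M \to \T N$ is an operad morphism.
\end{Proposition}
\begin{proof}
    A letterwise map preserves arities and commutes with permutations. This one
    preserves the unit since $\theta(1) = 1$, and the substitutions since
    $\theta(x_i y_j) = \theta(x_i) \theta(y_j)$.
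\end{proof}

\subsection{Properties of the construction}

\begin{Theorem}[{Giraudo~\cite[Theorem~3.4]{Gir12}}] \label{thm:Main}
    The assignments $M \mapsto \T M$ and $\theta \mapsto \T\theta$ define a
    functor from monoids to set-operads. If~$\theta$ is injective (resp.\
    surjective), then so is~$\T\theta$.
\end{Theorem}
\begin{proof}
    Propositions~\ref{prop:Operad} and~\ref{prop:Morphism} provide the objects
    and the morphisms. In arity~$n$, the map~$\T\theta$ is the Cartesian power
    $\theta^{\times n} : M^n \to N^n$. Taking $n$th Cartesian powers preserves
    identities, composites, injections, and surjections.
\end{proof}

\section{Some operads seen as operads of linear forms} \label{sec:Examples}

Proposition~\ref{prop:Operad} allows any ring containing~$M$. We place the
additive monoid~$\N$ in~$\Z[q]$ by $k \mapsto q^k$, and its cyclic
quotient~$\N_\ell$ in~$\C$ by sending~$k$ to the $k$th power of a primitive
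$\ell$th root of unity. For instance, the equality $02 \circ_2 10 = 032$
in~$\T\N$ reads $a + q^2(qb + c) = a + q^3 b + q^2 c$.
Table~\ref{tab:Operads} translates in this way the generators of several
non-symmetric operads of~\cite{Gir12}.

\begin{table}[ht]
    \centering
    \begin{tabular}{c|c|c|c}
        Operad & Monoid & Generators & Linear forms \\ \hline
        $\mathit{PRT}$ & $\N$ & $01$ & $a + qb$ \\
        $\mathit{FCat}^{(k)}$ & $\N$ & $00, \dots, 0k$
            & $a + b, \ \dots, \ a + q^k b$ \\
        $\mathit{Schr}$ & $\N$ & $00$, $01$, $10$
            & $a + b, \ a + qb, \ qa + b$ \\
        $\mathit{Motz}$ & $\N$ & $00$, $010$ & $a + b, \ a + qb + c$ \\
        $\Comp$ & $\N_2$ & $00$, $01$ & $a + b, \ a - b$ \\
        $\mathit{DA}$ & $\N_3$ & $00$, $01$ & $a + b, \ a + \omega b$ \\
        $\mathit{D}$ & $(\{0, 1\}, \times)$ & $10$, $01$
            & $(a, b) \mapsto a, \ (a, b) \mapsto b$
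    \end{tabular}
    \caption{Generators as linear forms. Here $\omega$ is a primitive cube root
    of unity.}
    \label{tab:Operads}
\end{table}

Thus the operad~$\Comp$ of integer compositions is generated by addition and
subtraction. Its presentation, stated in~\cite{Gir12} and proved by rewriting
in~\cite{Gir15}, becomes the familiar rule for removing brackets.

\begin{Proposition}[Giraudo]
    The non-symmetric operad~$\Comp$ is presented by two binary generators~$+$
    and~$-$ and the relations
    \begin{align*}
        a + (b + c) & = (a + b) + c, & a - (b + c) & = (a - b) - c, \\
        a + (b - c) & = (a + b) - c, & a - (b - c) & = (a - b) + c.
    \end{align*}
\end{Proposition}
\begin{proof}
    These relations hold for numbers, hence in~$\Comp$. View an expression as a
    binary tree. Applying a relation from left to right decreases the total size
    of the right subtrees, and some relation applies unless every right subtree
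    is a leaf. So every expression is equivalent to one of the form
    $(\cdots((t_1 \pm t_2) \pm t_3) \cdots) \pm t_n$. Distinct choices of signs
    give distinct linear forms, so no further relation is needed.
\end{proof}

\end{document}
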